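\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{url}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\li}{li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{A sharp inequality for the Landau function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a permutation of $n$ letters.
Del\'eglise and Nicolas showed that the Riemann hypothesis holds if and only if
$\log g(n)<\sqrt{\li^{-1}(n)}$ for all $n\ge1$. They left open the value of the
infimum of the normalized difference, and whether it is attained.
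Under the Riemann hypothesis we prove that
$\log g(n)<\sqrt{\li^{-1}(n)}-\alpha\,(\li^{-1}(n))^{1/4}$ for all $n\ge 1$,
with the best possible constant $\alpha=0.149\ldots$
The infimum is equal to $\alpha$, and it is not attained.
\end{abstract}

\section{Introduction}

Let $\ell$ be the additive function whose value at each prime power $p^j>1$ is
$p^j$. The largest order of a permutation of $n$ letters is
\[
g(n)=\max\{M:\ \ell(M)\le n\},
\]
and Landau \cite{Lan} proved that $\log g(n)\sim\sqrt{n\log n}$.
Massias, Nicolas and Robin \cite{MNR} found the much closer approximation
$\sqrt{\li^{-1}(n)}$, where $\li^{-1}$ is the inverse of the logarithmic
integral. They showed that, under the Riemann hypothesis (RH), it exceeds
$\log g(n)$ for all large $n$. Put, for $n\ge2$,
\[
a_n=\frac{\sqrt{\li^{-1}(n)}-\log g(n)}{(n\log n)^{1/4}},
\]
and, with $\rho$ ranging over the nontrivial zeros of $\zeta$,
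\[
\kappa=\frac{2-\sqrt2}{3}=0.1952621\ldots,\qquad
c=\sum_\rho\frac1{|\rho(\rho+1)|}=0.0461176\ldots
\]
The main theorem of Del\'eglise and Nicolas \cite[Theorem 1.1]{DN} asserts that,
under RH, $\log g(n)<\sqrt{\li^{-1}(n)}$ for every $n\ge1$, that
\begin{align}
a_n&\ge\kappa-c-\frac{0.43\log\log n}{\log n},\qquad a_n>0.11104
&&(n\ge2),\label{DNlow}\\
a_n&\le\kappa+c+\frac{1.02\log\log n}{\log n}&&(n\ge19425),\label{DNup}
\end{align}
that $a_2$ is the largest term, and that, as $n\to\infty$, $a_n$ lies between the
two quantities
\begin{equation}\label{DNasy}
(\kappa\pm c)\Big(1+\frac{\log\log n+O(1)}{4\log n}\Big).
\end{equation}
Their proof uses their earlier paper \cite{DNh} and a computer verification for
$n\le2.22\cdot10^{18}$. In \cite[Remark 1.2]{DN} they raise the problem of finding
$\inf_{n\ge2}a_n$ and of deciding whether it is a minimum. We know of no later
improvement of these estimates.

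A proof of RH, formalized in Lean, was announced in November 2026 by Alp\"oge,
with Claude \cite{Alp}; see \cite{Liu,Ban} for written accounts. Granting it, the
results above and below are unconditional. We keep RH as a stated hypothesis, so
that nothing here depends on that work.

Under RH we write $\rho=\frac12+i\gamma$ and define, for real $u$, the real-valued
functions
\[
W(u)=\sum_\rho\frac{e^{i\gamma u}}{\rho(\rho+1)},\qquad
V(u)=\sum_\rho\frac{e^{i\gamma u}}{(\rho+1)^2},
\]
and the constants
\[
\alpha=\kappa+\inf_{\R}W,\qquad \beta=\kappa+\sup_{\R}W,\qquad
\kappa_1=\frac{\log2}{3\sqrt2}-\frac\kappa3=0.0982\ldots
\]
Our main result is the following.

\begin{theorem}\label{main}
Assume RH.
\begin{enumerate}[label=(\roman*)]
\item For all $n\ge1$,
\[
\log g(n)<\sqrt{\li^{-1}(n)}-\alpha\,(\li^{-1}(n))^{1/4}.
\]
With any larger constant in place of $\alpha$, this fails on a set of integers of
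positive lower density.
\item $\ds a_n>\alpha\Big(1+\frac{\log\log n}{4\log n}\Big)$ for $n\ge2$.
\item $\ds a_n<\beta\Big(1+\frac{\log\log n}{4\log n}\Big)+\frac2{\log n}$
for $n\ge2.3\cdot10^{18}$.
\item $\ds\inf_{n\ge2}a_n=\alpha=0.149\ldots$, and the infimum is not attained.
\item The set of limit points of $(a_n)$ is the interval $[\alpha,\beta]$.
\item As $n\to\infty$, with $L=\frac12\log\li^{-1}(n)$,
\begin{multline*}
a_n=(\kappa+W(L))\Big(1+\frac{\log\log n-1}{4\log n}\Big)\\
+\frac{2(\kappa_1-V(L))}{\log n}+O\Big(\frac{(\log\log n)^2}{\log^2n}\Big).
\end{multline*}
\end{enumerate}
\end{theorem}

Clearly $\kappa-c\le\alpha\le\beta\le\kappa+c$. So (ii) reverses the sign of the
secondary term in \eqref{DNlow}, (iv) replaces $0.11104$ by the optimal constant,
and (vi) replaces the bounds \eqref{DNasy} by an asymptotic formula. Point (iii)
is stronger than \eqref{DNup} where it applies, but it starts later.

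\begin{coro}
The following hold without any hypothesis. The sequence $(a_n)_{n\ge2}$ has no
smallest term. The property
\begin{equation}\label{Pa}
\log g(n)<\sqrt{\li^{-1}(n)}-a\,(\li^{-1}(n))^{1/4}\quad\text{for all }n\ge1
\end{equation}
is equivalent to RH if $a\le0.149144$, and is false if $a\ge0.149292$.
\end{coro}

\begin{proof}
If RH holds, apply Theorem \ref{main} (i), (iv) and Theorem \ref{const} (i) below.
Otherwise, by \cite[Th\'eor\`eme 1]{MNR}, there is $\sigma>1/4$ with
$\log g(n)-\sqrt{\li^{-1}(n)}=\Omega_\pm((n\log n)^\sigma)$. Then
$\inf a_n=-\infty$, and \eqref{Pa} is false for every $a$.
\end{proof}

We obtain the lower bounds for $a_n$ from an inequality which follows the
oscillations of $\log g(n)$ and has no exceptional $n$.

\begin{theorem}\label{point}
Assume RH. For every $n\ge1$, with $x=\sqrt{\li^{-1}(n)}$,
\[
\log g(n)<x-\frac{2-\sqrt2}3\sqrt x
-\Big(1-\frac1{\log x}\Big)\sum_\rho\frac{x^\rho}{\rho(\rho+1)}.
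\]
\end{theorem}

Its proof needs no table of values of $g$. The starting point is the theory of
$\ell$-superchampion numbers, which Nicolas \cite{Nic69} modelled on Ramanujan
\cite{Ram}. The use of the explicit formula in this problem goes back to
\cite{MNR,DNh}. Here we fix the superchampion parameter as a smooth function of
$n$, and we compare the resulting sum over prime powers, term by term, with three
complete sums of the von Mangoldt function (Lemma \ref{compare}). The explicit
formula evaluates these with absolutely convergent series, and the errors are
small enough from $x=4$ onwards.

The last theorem locates $\alpha$ and $\beta$. Let $\gamma_1\le\gamma_2\le\cdots$
be the positive ordinates of the zeros, and put
\[
\phi(t)=\arctan\frac1{2t}+\arctan\frac3{2t},\qquad\phi_j=\phi(\gamma_j).
\]
By a \emph{relation} we mean a finitely supported sequence of integers $(m_j)$
with $\sum m_j\gamma_j=0$.

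\begin{theorem}\label{const}
Assume RH.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
0.149144<\kappa-c\le\alpha\le
\kappa+\frac12-\log4\pi+\frac{\zeta'(-1)}{\zeta(-1)}<0.149292.
\]
\item $0.2367<\beta\le\kappa+c<0.2414$.
\item $\alpha=\kappa-c$ if and only if $\sum m_j\phi_j\in2\pi\Z$ for every
relation, and $\beta=\kappa+c$ if and only if $\sum m_j(\phi_j+\pi)\in2\pi\Z$ for
every relation. In particular, both equalities hold if the $\gamma_j$ are linearly
independent over $\mathbb Q$.
\item If $\alpha=\kappa-c$, then $\gamma_i+\gamma_j=\gamma_k$ has no solution, and
$\gamma_i+\gamma_j=\gamma_k+\gamma_l$ forces
$\{\gamma_i,\gamma_j\}=\{\gamma_k,\gamma_l\}$.
\end{enumerate}
\end{theorem}

\begin{rem}
One expects that $\alpha=\kappa-c$, but we do not prove this from RH alone. By
(iv), a proof would settle cases of the linear independence conjecture which, as
far as we know, are open. The optimality of $\alpha$ in Theorem \ref{main} does not
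depend on this question.
\end{rem}

\subsection{Notation}

\begin{itemize}
\item $p$ is a prime, $\Lambda$ is the von Mangoldt function, $\theta$ and $\psi$
are the Chebyshev functions, and $\theta^-(t)=\sum_{p<t}\log p$. We write
$z_+=\max(z,0)$.
\item Zeros are counted with multiplicity. We use $|\gamma|>14$ and $c<0.0462$
without comment.
\item We write $u=\log t$, $L=\log x$ and $\lambda=\log\log n$. When an integer
$n\ge1$ is given,
\[
x=\sqrt{\li^{-1}(n)}>1,\qquad A_n=\frac{x-\log g(n)}{\sqrt x}.
\]
\item For $t>1$,
\[
f_1(t)=\frac t{\log t},\qquad f_2(t)=f_1(t^2)=\frac{t^2}{2\log t},\qquad
f_3(t)=\frac{t^2-t}{\log t}.
\]
\item Three more constants are needed:
\[
r_0=\frac2{\log2}=2.8853\ldots,\qquad C_0=2r_0-\li(4)=2.8031\ldots,
\]
and $b=(\log2)/(2\sqrt2)=0.24506\ldots$
\end{itemize}

All three functions $f_i$ take the value $r_0$ at $2$, and $f_1(4)=r_0$. The
function $f_1$ decreases on $(1,e]$ and increases on $[e,\infty)$. Hence
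\begin{equation}\label{order}
f_1(t)\le f_1(x)\iff t\le x\qquad(t\ge2,\ x\ge4).
\end{equation}
The function $f_3$ increases on $(1,\infty)$, and $f_3\ge f_2$ on $[2,\infty)$.
Note also that $f_1(t)$ is the derivative of $\li(t^2)$.

\subsection{Plan of the article}

\begin{itemize}
\item Section \ref{useful} collects estimates for primes, for $\li$ and for sums
over zeros.
\item In Section \ref{super} we bound $x-\log g(n)$ on both sides in terms of a
function $D$ of a real variable, which is evaluated in Section \ref{study}.
\item Sections \ref{pfpoint}, \ref{pfconst} and \ref{pfmain} contain the proofs of
Theorems \ref{point}, \ref{const} and \ref{main}.
\end{itemize}
RH is assumed from now on.

\section{Useful results}\label{useful}

\subsection{Effective estimates}

The results quoted in this subsection are not needed for Theorem \ref{point}.
By \cite[Theorem 12]{RS} and, under RH, by \cite[(6.3)]{Sch},
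\begin{align}
\psi(t)&<1.04\,t&&(t>0),\label{psi}\\
|\theta(t)-t|&\le\frac1{8\pi}\sqrt t\log^2t&&(t\ge599).\label{theta}
\end{align}
If $\mathcal N(t)$ is the number of $j$ with $\gamma_j\le t$, then, by
\cite[Theorem 19]{Ros}, for $t\ge2$,
\begin{equation}\label{rosser}
\Big|\mathcal N(t)-\frac t{2\pi}\log\frac t{2\pi e}-\frac78\Big|
\le0.137\log t+0.443\log\log t+1.588.
\end{equation}
Finally, the computation of Best and Trudgian \cite[Appendix A, Table 2]{BT} shows
that, for integers $m_j$ which are not all zero,
\begin{equation}\label{indep}
\sum_{j=1}^{500}m_j\gamma_j\ne0\qquad\text{if }\max|m_j|\le10^5.
\end{equation}

\subsection{The logarithmic integral}

We use the values $\li(e^3)=9.93\ldots$ and $\li(e^4)=19.63\ldots$

\begin{lem}\label{lemli}
Let $X\ge16$, $Y=\log X$ and $n=\li(X)$.
\begin{enumerate}[label=(\roman*)]
\item $\ds X^{1/4}\Big(1+\frac{0.6}Y\Big)>
(n\log n)^{1/4}\Big(1+\frac\lambda{4\log n}\Big)$.
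\item If $Y\ge4$, then $\log n<Y$, $X<nY$ and $X<n(\log n+\lambda)$.
\item As $X\to\infty$, we have $Y=\log n+O(\lambda)$ and
\[
X/n=\log n+\lambda-1+O(\lambda/\log n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The derivative of $3X/(2Y)-\li(X)$ has the sign of $Y-3$, and this function is
positive at $X=e^3$. So it is positive everywhere. The function
$X/(Y-3/2)-\li(X)$ agrees with it at $Y=9/2$, and increases for $Y\ge9/2$. Thus
\begin{equation}\label{q}
n<X/q,\qquad\text{where }q=\max(2Y/3,\ Y-3/2)>1.8.
\end{equation}
We have $Y-\log q\le1.2\,q$. Indeed, if $q\le3$, then $Y=1.5\,q$ and
$\log q\ge0.3\,q$; if $q\ge3$, then $Y=q+1.5$ and $1.5-\log q<0.2\,q$. Since
$\log n<Y-\log q$, we get $\log n+\lambda<Y+\log1.2<Y+0.19$.

Let $v=\lambda/(4\log n)$, so that $0<v\le1/(4e)$ and
$(1+v)^4\le1+4v+6.4v^2$. As $\lambda^2/\log n\le4/e^2$, it follows that
\[
(1+v)^4\log n\le\log n+\lambda+1.6/e^2<Y+0.41.
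\]
On the other hand, $(X/n)(1+0.6/Y)^4>q(1+2.4/Y+2.16/Y^2)$. The right side equals
\[
Y+1.6+\frac{1.44}Y-\frac Y3\quad(Y\le\tfrac92),\qquad
Y+0.9-\frac{1.44}Y-\frac{3.24}{Y^2}\quad(Y\ge\tfrac92),
\]
and is at least $Y+0.42$ in both cases.

(ii) The first inequality follows from \eqref{q}. The function $\li(X)-X/(Y-1)$
increases and is positive at $Y=4$, so $X/n<Y-1$. Hence
$Y<\log n+\log Y<\log n+Y/2$. This gives $Y<2\log n$, and then
$X/n<\log n+\log Y-1<\log n+\lambda$.

(iii) Use $X/n=Y-1+O(1/Y)$ and $Y=\log n+\log(X/n)$.
\end{proof}

\subsection{The explicit formula}

Let $Z(t)=\sum_\rho t^{\rho+1}/(\rho(\rho+1))$. By \cite[Theorem 28]{Ing}, for
$t\ge1$,
\begin{equation}\label{explicit}
\int_0^t\psi(v)\,dv=\frac{t^2}2-Z(t)-t\log2\pi+\frac{\zeta'(-1)}{\zeta(-1)}
-\sum_{k\ge1}\frac{t^{1-2k}}{2k(2k-1)}.
\end{equation}
So $Z$ is continuous and piecewise $C^1$ on $[2,\infty)$, and away from prime powers
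\begin{equation}\label{psiZ}
\psi(t)=t-\log2\pi+\eta(t)-Z'(t),\qquad\eta(t)=-\tfrac12\log(1-t^{-2}).
\end{equation}
The function $\eta$ is positive and decreasing, with $\eta(2)<0.144$ and
$\eta(3)<0.06$.

We have $f_i(t)=\int t^s\,d\mu_i(s)$, where $\mu_1$ is Lebesgue measure on
$(-\infty,1]$, $\mu_2$ is half of Lebesgue measure on $(-\infty,2]$, and $\mu_3$ is
Lebesgue measure on $[1,2]$. For real $s$ and $t\ge2$, put
\[
W_s(u)=\sum_\rho\frac{e^{i\gamma u}}{\rho(\rho+s)},\qquad
J_i(t)=\sqrt t\int s\,t^s\,W_s(u)\,d\mu_i(s).
\]

\begin{lem}\label{lemJ}
\begin{enumerate}[label=(\roman*)]
\item For $t\ge2$, $\ds\int_2^tZ'(v)f_i'(v)\,dv=J_i(t)-J_i(2)$.
\item For $t\ge2$ and $i=2,3$, $|J_i(t)|\le0.093\sqrt t\,f_i(t)$. Moreover
\[
|J_1(2)|+|J_2(2)|+|J_3(2)|<0.73.
\]
\item For $t\ge4$,
\begin{gather}
\Big|\frac{J_1(t)}{\sqrt t\,f_1(t)}-\Big(1-\frac1u\Big)W(u)\Big|
\le\frac{0.004}u,\label{J1}\\
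\frac{J_1(t)}{\sqrt t\,f_1(t)}=W(u)-\frac{V(u)}u+O\Big(\frac1{u^2}\Big).
\label{J1asy}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
(i) An integration by parts, followed by termwise integration of $Z$, gives
\[
\int_2^tZ'(v)v^{s-1}\,dv=\sum_\rho\frac{t^{\rho+s}-2^{\rho+s}}{\rho(\rho+s)}.
\]
Multiply by $s$, integrate against $\mu_i$ and apply Fubini's theorem.

(ii) Since $|\rho+s|\ge|\gamma|>14$, we have
$|W_s|\le c\,(1+2.25/196)^{1/2}<0.0465$. For $i=1,2,3$, the integral
$\int|s|t^s\,d\mu_i$ equals respectively
\[
\frac tu-\frac{t-2}{u^2},\qquad\frac{t^2}u-\frac{t^2-2}{2u^2},\qquad
\frac{2t^2-t}u-\frac{t^2-t}{u^2}.
\]
The second is at most $2f_2(t)$. The third is at most $2f_3(t)$, because $|s|\le2$
on $[1,2]$. At $t=2$ the three add up to $12/\log2-3/\log^22<11.07$, and
$0.0465\cdot\sqrt2\cdot11.07<0.73$.

(iii) We use $\int(1-s)^kt^s\,d\mu_1=k!\,f_1(t)/u^k$. In particular
$\int st^s\,d\mu_1=(1-1/u)f_1(t)$. For $s\le1$ we have $|W_s-W|\le(1-s)c/14$. By
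the Cauchy--Schwarz inequality, for $u\ge\log4$,
\[
\int|s|(1-s)t^s\,d\mu_1\le\frac{f_1(t)}u\Big(1-\frac4u+\frac6{u^2}\Big)^{1/2}
\le1.12\,\frac{f_1(t)}u.
\]
As $1.12\,c/14<0.004$, this proves \eqref{J1}. Finally, the derivative of
$s/(\rho(\rho+s))$ in $s$ is $(\rho+s)^{-2}$, and its second derivative has modulus
at most $2|\gamma|^{-3}$. So $sW_s=W-(1-s)V+O((1-s)^2)$ uniformly, which gives
\eqref{J1asy}.
\end{proof}

\section{$\ell$-superchampion numbers}\label{super}

\subsection{Convexity}

Put $e_{p,1}=p/\log p$ and $e_{p,j}=(p^j-p^{j-1})/\log p$ for $j\ge2$. These numbers
are nondecreasing in $j$, and $e_{p,j}\ge f_1(p^j)$. For $r>0$ and $t\ge4$, define
\[
B(r)=\sum_p\sum_{j\ge1}(r-e_{p,j})_+\log p,\qquad
D(t)=t-\frac{\li(t^2)+B(f_1(t))}{f_1(t)}.
\]
For every positive integer $M$,
\begin{equation}\label{legendre}
r\log M-\ell(M)=\sum_{p^j\mid M}(r-e_{p,j})\log p\le B(r).
\end{equation}
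The integers for which equality holds are the $\ell$-superchampion numbers of
parameter $r$ (cf.\ \cite[Section 3.1]{DN}).

\begin{prop}\label{sandwich}
Let $n\ge1$ be such that $x\ge4$. There is a real number $\xi\ge5$ with
$\theta^-(\xi)\le\log g(n)\le\psi(\xi)$ and
\begin{equation}\label{DD}
D(x)\le x-\log g(n)\le D(\xi)+\log\xi.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{legendre}, $r\log g(n)\le n+B(r)$ for all $r>0$. The choice $r=f_1(x)$
gives the left inequality of \eqref{DD}.

List the pairs $(p,j)$ by increasing $e_{p,j}$, breaking ties by increasing $j$.
Let $N_k$ be the product of the primes in the first $k$ pairs. These pairs are
exactly those with $p^j\mid N_k$. Choose $k$ with $\ell(N_k)\le n<\ell(N_{k+1})$,
let $(p,j)$ be the pair of rank $k+1$, and put $r=e_{p,j}$. The list begins with
$(3,1),(2,1),(2,2),(5,1)$, and $n\ge\li(16)>7=\ell(N_3)$. Therefore $r=f_1(\xi)$
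for some $\xi\ge5$.

By \eqref{order}, every prime power dividing $N_{k+1}$ is at most $\xi$. Also every
prime less than $\xi$ divides $N_k$. Since $B(r)=r\log N_k-\ell(N_k)$ and
$n-\ell(N_k)<r\log p$, we have
\[
\theta^-(\xi)\le\log N_k\le\log g(n)\le\frac{n+B(r)}r<\log N_{k+1}\le\psi(\xi).
\]
In particular $\log g(n)\ge(n+B(r))/r-\log\xi$. The function $\li(t^2)$ is convex
for $t\ge e$, so $n=\li(x^2)\ge\li(\xi^2)+r(x-\xi)$. Hence
$(n+B(r))/r\ge x-D(\xi)$, which completes the proof.
\end{proof}

\subsection{The higher prime powers}

For $i=1,2,3$, let $P_i(r)=\sum_{m\ge2}\Lambda(m)(r-f_i(m))_+$.

\begin{lem}\label{compare}
Let $x\ge4$, $r=f_1(x)$ and $E=P_1(r)-P_2(r)+P_3(r)-B(r)$. Then
\[
0\le E\le1.04\,r\,(x^{1/3}+4x^{1/4}).
\]
\end{lem}

\begin{proof}
The sum $P_2$ is the contribution of the squares to $P_1$. Hence
\[
P_1(r)-P_2(r)+P_3(r)=\sum_p\sum_{j\ge1}(r-e'_{p,j})_+\log p,
\]
where $e'_{p,j}=f_1(p^j)$ for odd $j$, and $e'_{p,j}=f_3(p^{j/2})$ for even $j$.
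For $j=1,2$ we have $e'_{p,j}=e_{p,j}$. For $j\ge3$,
\[
f_1(p^j)\le e'_{p,j}\le\frac{p^j}{2\log p}\le e_{p,j}.
\]
With \eqref{order}, this gives $0\le E\le r\sum_{j\ge3}\theta(x^{1/j})$. Grouping
the indices $j\ge4$ in fours, we see that the last sum is at most
$\theta(x^{1/3})+4\psi(x^{1/4})$. We conclude by \eqref{psi}.
\end{proof}

\subsection{Estimates of the threshold for squares}

For $t\ge4$, define $y=y(t)$ by $f_3(y)=f_1(t)$. Then $2\le y\le\sqrt t$. This is
the quantity $\xi_2$ of \cite{DN}, and the next lemma is a variant of the estimates
in \cite[Sections 3.2 and 3.4]{DN}. Put $w=\sqrt{t/2}$ and $\delta=b\sqrt t/u$.

\begin{lem}\label{lemy}
\begin{enumerate}[label=(\roman*)]
\item For $t\ge4$, $y\le w+2-\sqrt2$.
\item For $t\ge80$, $y\le w-\delta+\frac12\le w$.
\item For $t\ge4$, $y\ge w\big(1-\frac1{2u}\big)$.
\item As $t\to\infty$, $y=w-\delta+O(\sqrt t/u^2)$.
\end{enumerate}
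\end{lem}

\begin{proof}
The defining equation is
\begin{equation}\label{eqy}
y^2-y=\frac tu\log y.
\end{equation}
As $y\le\sqrt t$, it gives $y\le\frac12+\sqrt{w^2+1/4}$. The difference
$\sqrt{w^2+1/4}-w$ is decreasing and $w\ge\sqrt2$, whence (i).

Next, $y\le w$ is equivalent to $f_3(w)\ge f_1(t)$, which simplifies to
$\delta\ge1/2$. This holds for $t\ge80$, since $\delta$ increases there and equals
$0.5002\ldots$ at $80$. For such $t$, \eqref{eqy} gives
\[
(y-\tfrac12)^2\le\frac tu\log w+\frac14=w^2-2\delta w+\frac14\le(w-\delta)^2,
\]
and (ii) follows because $w>\delta$.

If $\log4\le u\le4.3$, then $\delta<1/2$, since $\delta$ is convex in $u$ and this
holds at both ends. In this case $y>w$. If $u\ge4.3$, the number
$v=w(1-\frac1{2u})>1$ satisfies
\[
\log v-\frac{uv^2}t=\frac{1-\log2}2+\log\Big(1-\frac1{2u}\Big)-\frac1{8u}
>0.1534-0.1237-0.0291>0.
\]
So $f_3(v)<v^2/\log v<f_1(t)$, which proves (iii).

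By (ii) and (iii), $\log y=\log w+O(1/u)$. Substituting in \eqref{eqy} gives
$y^2=w^2-2\delta w+O(t/u^2)$, and (iv) follows.
\end{proof}

\section{Study of $D(x)$}\label{study}

\subsection{An effective formula}

For $t\ge4$, set
\[
S(t)=\log2\pi+\sqrt t-y(t)+\eta(\sqrt t)-\eta(y(t)).
\]

\begin{prop}\label{formula}
Let $x\ge4$ and $r=f_1(x)$, and let $E$ be as in Lemma \ref{compare}. Then
\[
rD(x)=C_0+\int_4^xS(t)f_1'(t)\,dt+J_1(x)+E+\Delta,
\]
where $-0.8-0.186\,rx^{1/4}\le\Delta\le0.91+0.186\,rx^{1/4}$.
\end{prop}

\begin{proof}
Let $y_1=x$, $y_2=\sqrt x$ and $y_3=y(x)$. Then $f_i(y_i)=r$, and for $m\ge2$ we
have $f_i(m)\le r$ if and only if $m\le y_i$. By partial summation,
\eqref{psiZ} and Lemma \ref{lemJ} (i),
\begin{align*}
P_i(r)&=\int_2^{y_i}\psi(v)f_i'(v)\,dv\\
&=\int_2^{y_i}(v+\eta(v))f_i'(v)\,dv-(r-r_0)\log2\pi-J_i(y_i)+J_i(2).
\end{align*}
For $i=1$ we use $\int_2^xvf_1'(v)\,dv=xr-\li(x^2)-C_0$. For $i=2$ and $i=3$ we
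substitute $v=\sqrt t$ and $v=y(t)$ respectively. In both cases $f_i'(v)\,dv$
becomes $f_1'(t)\,dt$, with $4\le t\le x$. Now
\[
rD(x)=xr-\li(x^2)-P_1(r)+P_2(r)-P_3(r)+E
\]
and $r-r_0=\int_4^xf_1'(t)\,dt$. This gives the stated identity, with
\[
\Delta=-J_2(y_2)+J_3(y_3)-J_1(2)+J_2(2)-J_3(2)-\int_2^x\eta(v)f_1'(v)\,dv.
\]
On $[2,\infty)$ we have $-0.64\le f_1'\le1/4$, and
\[
\int_2^\infty\eta(v)\,dv\le\int_2^\infty\frac{dv}{2(v^2-1)}=\frac{\log3}4.
\]
So $\int_2^x\eta f_1'$ lies in $[-0.18,0.07]$. Since $y_3\le y_2=\sqrt x$, the
bounds for $\Delta$ follow from Lemma \ref{lemJ} (ii).
\end{proof}

To estimate the integral of $Sf_1'$, we shall use $\sqrt t-w=\frac32\kappa\sqrt t$
and two derivatives. Since $f_1/f_1'=tu/(u-1)$, we have for $t\ge4$ and real $k$
\begin{align}
\frac d{dt}\Big(f_1(t)\sqrt t\Big(\kappa+\frac ku\Big)\Big)
&=f_1'(t)\sqrt t\,\Big(\frac{3\kappa}2+\frac{\kappa+3k}{2u}
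+\frac{\kappa-k}{2u(u-1)}\Big),\label{d1}\\
\frac d{dt}\big(f_1(t)\,t^{1/4}\big)
&=f_1'(t)\,\frac{t^{1/4}}4\Big(5+\frac1{u-1}\Big).\label{d2}
\end{align}

\subsection{Asymptotic expansion}

\begin{prop}\label{asy}
As $n\to\infty$, we have $\log g(n)=x-D(x)+O(L^4)$ and
\begin{equation}\label{An}
A_n=\kappa+W(L)+\frac{\kappa_1-V(L)}L+O\Big(\frac1{L^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lemy} (iv), $S(t)=\sqrt t\,(\frac32\kappa+b/u+O(1/u^2))$. Since
$\kappa+3\kappa_1=2b$, formula \eqref{d1} with $k=\kappa_1$ gives
\[
\int_4^xS(t)f_1'(t)\,dt=f_1(x)\sqrt x\,\big(\kappa+\kappa_1/L+O(1/L^2)\big).
\]
By Proposition \ref{formula}, Lemma \ref{compare} and \eqref{J1asy}, $D(x)/\sqrt x$
is therefore equal to the right side of \eqref{An}, for real $x\to\infty$. In
particular $D(t)\ll\sqrt t$. It remains to prove the first assertion.

Let $\xi$ be given by Proposition \ref{sandwich}. By \eqref{theta}, both
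$\theta^-(t)$ and $\psi(t)$ are $t+O(\sqrt t\log^2t)$. So
$\log g(n)=\xi+O(\sqrt\xi\log^2\xi)$, and \eqref{DD} yields
$\xi-x\ll\sqrt x\,L^2$. The function $D$ is continuous and piecewise $C^1$, with
\[
D'(t)=\big(t-B'(f_1(t))-D(t)\big)\frac{f_1'(t)}{f_1(t)}.
\]
Here $B'(f_1(t))$ is the sum of $\log p$ over the pairs with $e_{p,j}<f_1(t)$, so it
lies between $\theta^-(t)$ and $\psi(t)$. Hence $D'(t)\ll t^{-1/2}\log^2t$ and
$D(\xi)-D(x)\ll L^4$. We conclude by \eqref{DD}.
\end{proof}

\section{Proof of Theorem \ref{point}}\label{pfpoint}

We must show that
\begin{equation}\label{goal}
A_n>\kappa+\Big(1-\frac1L\Big)W(L).
\end{equation}

\subsection{Proof of \eqref{goal} for $x\le4$}

Since $f_1\ge r_0$ on $(1,2]$ and $f_1\le r_0$ on $[2,4]$,
\[
1\le n=\li(4)+\int_2^xf_1(t)\,dt\le r_0x-C_0<8.74.
\]
Thus $n\le8$ and $x>1.31>e^{1/4}$, so that $|1-1/L|<3$. The inequality
$\log m\le m/e$, applied to prime powers, gives $\log g(n)\le n/e$. As $r_0>e$,
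\begin{equation}\label{small}
x-\log g(n)\ge x-\frac{r_0x-C_0}e\ge4-\frac{4r_0-C_0}e>0.78.
\end{equation}
So $A_n>0.39>\kappa+3c$, and \eqref{goal} follows.\qed

\subsection{Proof of \eqref{goal} for $x\ge4$}

Put
\[
T(t)=f_1(t)\Big(\sqrt t\Big(\kappa+\frac{0.004}u\Big)+0.186\,t^{1/4}\Big).
\]

\begin{lem}\label{lemT}
For $t\ge4$, $T'(t)\le S(t)f_1'(t)$.
\end{lem}

\begin{proof}
By \eqref{d1} and \eqref{d2}, $T'(t)/f_1'(t)\le\frac32\kappa\sqrt t+R(t)$, where
\[
R(t)=\frac{\kappa\sqrt t}{2(u-1)}+0.006\,\frac{\sqrt t}u
+0.0465\,t^{1/4}\Big(5+\frac1{u-1}\Big).
\]
It therefore suffices to prove that
\begin{equation}\label{key}
\log2\pi+w-y-\eta(y)\ge R(t).
\end{equation}
As a function of $u>1$, $R$ is a sum of log-convex functions, hence convex. We have
\[
R(4)=1.013\ldots,\qquad R(80)=1.006\ldots,\qquad R(e^6)=1.495\ldots
\]

\begin{itemize}
\item For $4\le t\le80$, Lemma \ref{lemy} (i) shows that the left side of
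\eqref{key} exceeds $1.837-0.586-0.144>1.1>R(t)$.
\item For $80\le t\le e^6$, Lemma \ref{lemy} (ii) shows that it exceeds
$1.837-0.144>1.6>R(t)$.
\item For $t\ge e^6$ we have $y>3$, and by Lemma \ref{lemy} (ii) it exceeds
$1.27+0.245\sqrt t/u$. Put $z=t^{1/4}$. As $u\ge6$, we have
$R(t)\le0.124\sqrt t/u+0.242\,z$. So the difference between the two sides of
\eqref{key} exceeds
\[
1.27+0.121\big(\sqrt t/u-2z\big).
\]
The tangent to $\log z$ at $z=12$ gives $u=4\log z\le6+z/3$. Moreover
\[
z^2-(2z-10)(6+z/3)=\tfrac13\big((z-13)^2+11\big)>0.
\]
Hence $\sqrt t/u-2z>-10$, and the difference is positive.\qedhere
\end{itemize}
\end{proof}

By Lemma \ref{lemT}, $\int_4^xSf_1'\ge T(x)-T(4)$, and $T(4)=1.902\ldots$
We insert this, \eqref{J1} and $E\ge0$ in Proposition \ref{formula}. The terms with
coefficients $0.004$ and $0.186$ cancel, and we are left with
\[
rD(x)\ge r\sqrt x\Big(\kappa+\Big(1-\frac1L\Big)W(L)\Big)+C_0-0.8-T(4).
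\]
Since $C_0-0.8>2>T(4)$, the left inequality of \eqref{DD} gives \eqref{goal}.\qed

\section{Proof of Theorem \ref{const}}\label{pfconst}

Let $\rho_j=\frac12+i\gamma_j$ and $c_j=2/|\rho_j(\rho_j+1)|$, so that $\sum c_j=c$.
The argument of $\rho_j(\rho_j+1)$ is $\pi-\phi_j$. Therefore
\begin{equation}\label{cos}
W(u)=-\sum_{j\ge1}c_j\cos(\gamma_ju+\phi_j),
\end{equation}
and $|W|\le c$.

\subsection{Proof of Theorem \ref{const} (i)}

The phases $\phi_j$ are small, so $W(0)$ is close to $-c$. (The value at the origin
of a similar series is used in \cite{Nic12}, for the Euler function.)
Taking $t=1$ in \eqref{explicit}, where the last series equals $\log2$, we find
\begin{equation}\label{W0}
W(0)=\frac12-\log4\pi+\frac{\zeta'(-1)}{\zeta(-1)}=-0.0459705\ldots,
\end{equation}
since $\zeta'(-1)/\zeta(-1)=1.9850537\ldots$ Finally
$\kappa-c\le\alpha\le\kappa+W(0)$.\qed

\subsection{Proof of Theorem \ref{const} (ii)}

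Let $G(t)=\frac t{2\pi}\log\frac t{2\pi e}+\log t$. By \eqref{rosser},
$\mathcal N(t)\le G(t)$ for $t\ge800$. Also $G(800)<500$. Hence
\begin{align*}
\sum_{j>500}\frac1{\gamma_j^2}
&=\int_{800}^\infty(\mathcal N(t)-500)_+\frac{2\,dt}{t^3}
\le\int_{800}^\infty(G(t)-G(800))\frac{2\,dt}{t^3}\\
&=\frac{1+\log(400/\pi)}{1600\pi}+\frac1{2\cdot800^2}<0.001165,
\end{align*}
and $\tau=\sum_{j>500}c_j$ is less than $0.00233$.

We now use the classical device of a product of Fej\'er kernels (cf.\ \cite{AS}).
With $M=10^5$, let
\[
F(v)=\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)e^{imv}\ge0,\qquad
K(u)=\prod_{j=1}^{500}F(\gamma_ju+\phi_j+\pi).
\]
By \eqref{indep}, the mean value of $K$ on $\R$ is $1$, and that of
$-K(u)\cos(\gamma_ju+\phi_j)$ is $1-1/M$ for each $j\le500$. Averaging \eqref{cos}
against $K$, we get
\[
\sup W\ge(1-1/M)(c-\tau)-\tau>0.04145.
\]
Thus $\beta>0.2367$.\qed

\subsection{Proof of Theorem \ref{const} (iii) and (iv)}

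By \eqref{cos}, $W(u)+c=\sum c_j(1-\cos(\gamma_ju+\phi_j))$, where the $c_j$ are
positive and summable. So $\inf W=-c$ if and only if, for every $k$, the numbers
$\gamma_ju+\phi_j$ with $j\le k$ can be brought simultaneously as close to $2\pi\Z$
as we wish. By Kronecker's theorem \cite[Chapter 3]{LZ}, this is possible if and
only if $\sum m_j\phi_j\in2\pi\Z$ whenever $\sum m_j\gamma_j=0$. The same argument,
with $\phi_j+\pi$ in place of $\phi_j$, applies to $\sup W$. This proves (iii).

On $[14,\infty)$ the function $\phi$ is strictly decreasing and strictly convex, and
$0<\phi<1/7$. If $\gamma_i+\gamma_j=\gamma_k$, then
$0<\phi_i+\phi_j-\phi_k<2\pi$. If $\gamma_i+\gamma_j=\gamma_k+\gamma_l$ with
$\gamma_i<\gamma_k\le\gamma_l<\gamma_j$, then
$0<\phi_i+\phi_j-\phi_k-\phi_l<2\pi$. In either case (iii) shows that
$\alpha\ne\kappa-c$.\qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

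\begin{lem}\label{dense}
For $a\in[\alpha,\beta]$ and $\varepsilon>0$, the integers $n$ with
$|A_n-a|<\varepsilon$ have positive lower density.
\end{lem}

\begin{proof}
As $W$ is continuous, there is $u_0$ with $|\kappa+W(u_0)-a|<\varepsilon/4$. Being a
uniform limit of trigonometric polynomials, $W$ is uniformly continuous and almost
periodic in Bohr's sense \cite[Chapter 1]{LZ}. So there are $H>d>0$ such that every
interval of length $H$ contains an interval of length $d$ on which
$|\kappa+W-a|<\varepsilon/2$.

Let $N$ be large, write $N=\li(e^{2u})$, and choose such an interval $[v,v+d]$ in
$[u-H,u]$. By \eqref{An}, $|A_n-a|<\varepsilon$ whenever
$\li(e^{2v})\le n\le\li(e^{2v+2d})$. These integers do not exceed $N$, and their
number is at least $(e^{2d}-1)e^{2u-2H}/(2u)-1\gg N$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}

If $x\le4$, then $A_n>0.39>\alpha$ by \eqref{small}. If $x\ge4$, then $1-1/L>0$, and
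\eqref{goal}, \eqref{W0} and $\alpha<0.15$ give
\begin{equation}\label{Alow}
A_n>\alpha-\frac{\inf W}L\ge\alpha-\frac{W(0)}L>\alpha\Big(1+\frac{0.3}L\Big).
\end{equation}
Thus $A_n>\alpha$ for all $n\ge1$. The second assertion is Lemma \ref{dense} with
$a=\alpha$.\qed

\subsection{Proof of Theorem \ref{main} (ii)}

If $x\le4$, then $n\le8$, and \eqref{small} gives
$a_n>0.78/(8\log8)^{1/4}>0.38$, which is more than enough. In general, with $X=x^2$,
\begin{equation}\label{aA}
a_n=A_n\,Q^{1/4},\qquad Q=\frac X{n\log n}.
\end{equation}
For $x\ge4$ we combine \eqref{Alow} with Lemma \ref{lemli} (i), in which
$Y=2L$.\qed

\subsection{Proof of Theorem \ref{main} (iii)}

By Lemma \ref{lemy} (iii) and $\eta(\sqrt t)\le\eta(y)$,
\[
S(t)\le\log2\pi+\sqrt t\Big(\frac{3\kappa}2+\frac1{2\sqrt2\,u}\Big).
\]
The number $k=0.171$ satisfies $k<\kappa$ and $\kappa+3k>1/\sqrt2$. So, for real
$x\ge4$ and $r=f_1(x)$, formula \eqref{d1} gives
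\[
\int_4^xS(t)f_1'(t)\,dt\le(r-r_0)\log2\pi+r\sqrt x\,(\kappa+0.171/L).
\]
We have $C_0+0.91<r_0\log2\pi$. Also $\kappa+(1-1/L)W(L)\le\beta-0.04/L$, because
$\sup W>0.04$. Proposition \ref{formula}, Lemma \ref{compare} and \eqref{J1} now
show that $D(t)+\log t\le U(t)$ for $t\ge4$, where
\[
U(t)=\sqrt t\Big(\beta+\frac{0.14}u\Big)+1.04\,t^{1/3}+4.35\,t^{1/4}+u+2.
\]
This function increases for $t\ge4$. The sum of its last four terms, multiplied by
$u/\sqrt t$, decreases for $t\ge10^{10}$ and equals $0.838\ldots$ at $10^{10}$.
Hence
\[
U(t)\le\sqrt t\,(\beta+0.98/u)\qquad(t\ge10^{10}).
\]

Let $n\ge2.3\cdot10^{18}$. By \eqref{q}, $\li(10^{20})<n$, so $x>10^{10}$. By
\eqref{DD}, $A_n\sqrt x\le U(\xi)$. If $\xi\le x$, then $U(\xi)\le U(x)$. If
$\xi>x$, then point (i), Proposition \ref{sandwich} and \eqref{theta} give
\[
x>\log g(n)\ge\theta^-(\xi)\ge\xi\,(1-0.005/L),
\]
so that $\sqrt\xi\le\sqrt x\,(1+0.003/L)$. In both cases
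\[
A_n\le\Big(1+\frac{0.003}L\Big)\Big(\beta+\frac{0.98}L\Big)<\beta+\frac1L.
\]
By Lemma \ref{lemli} (ii), $Q^{1/4}$ is less than both $1+\lambda/(4\log n)$ and
$2L/\log n$. The result follows from \eqref{aA}.\qed

\subsection{Proof of Theorem \ref{main} (iv) and (v)}

By Lemma \ref{lemli} (iii), $Q\to1$. So \eqref{An} and \eqref{aA} give
$a_n=A_n+o(1)=\kappa+W(L)+o(1)$. Every limit point of $(a_n)$ therefore lies in
$[\alpha,\beta]$, and by Lemma \ref{dense} every point of this interval is one.
This proves (v).

By (ii), $a_n>\alpha$ for $n\ge3$, and its proof gave $a_2>0.38>\alpha$. Together
with (v) and Theorem \ref{const} (i), this proves (iv).\qed

\subsection{Proof of Theorem \ref{main} (vi)}

By Lemma \ref{lemli} (iii),
\[
Q^{1/4}=1+\frac{\lambda-1}{4\log n}+O\Big(\frac{\lambda^2}{\log^2n}\Big),\qquad
\frac1L=\frac2{\log n}+O\Big(\frac\lambda{\log^2n}\Big).
\]
It remains to substitute these and \eqref{An} in \eqref{aA}.\qed

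\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, with Claude, Announcement of a proof of the Riemann
hypothesis, with a Lean formalization, 20 November 2026,
\url{https://alpo.ge/remark.pdf}.

\bibitem{AS} R. J. Anderson and H. M. Stark, Oscillation theorems, in
\emph{Analytic Number Theory}, Lecture Notes in Math. 899, Springer, 1981, 79--106.

\bibitem{Ban} W. D. Banks, The Alp\"oge--Claude proof of the Riemann hypothesis,
arXiv:2612.09198.

\bibitem{BT} D. G. Best and T. S. Trudgian, Linear relations of zeroes of the
zeta-function, \emph{Math. Comp.} 84 (2015), 2047--2058; arXiv:1209.3843.

\bibitem{DNh} M. Del\'eglise and J.-L. Nicolas, An arithmetic equivalence of the
Riemann hypothesis, \emph{J. Aust. Math. Soc.} 106 (2019), 235--273.

\bibitem{DN} M. Del\'eglise and J.-L. Nicolas, The Landau function and the Riemann
hypothesis, arXiv:1907.07664 (2019).

\bibitem{Ing} A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge
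University Press, 1932.

\bibitem{Lan} E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen
Grades, \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.

\bibitem{LZ} B. M. Levitan and V. V. Zhikov, \emph{Almost Periodic Functions and
Differential Equations}, Cambridge University Press, 1982.

\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann
Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.

\bibitem{MNR} J.-P. Massias, J.-L. Nicolas and G. Robin, \'Evaluation asymptotique
de l'ordre maximum d'un \'el\'ement du groupe sym\'etrique, \emph{Acta Arith.} 50
(1988), 221--242.

\bibitem{Nic69} J.-L. Nicolas, Ordre maximal d'un \'el\'ement du groupe $S_n$ des
permutations et ``highly composite numbers'', \emph{Bull. Soc. Math. France} 97
(1969), 129--191.

\bibitem{Nic12} J.-L. Nicolas, Small values of the Euler function and the Riemann
hypothesis, \emph{Acta Arith.} 155 (2012), 311--321.

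\bibitem{Ram} S. Ramanujan, Highly composite numbers, \emph{Proc. London Math. Soc.}
(2) 14 (1915), 347--409.

\bibitem{Ros} J. B. Rosser, Explicit bounds for some functions of prime numbers,
\emph{Amer. J. Math.} 63 (1941), 211--232.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions
of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\bibitem{Sch} L. Schoenfeld, Sharper bounds for the Chebyshev functions $\theta(x)$
and $\psi(x)$. II, \emph{Math. Comp.} 30 (1976), 337--360.

\end{thebibliography}
\end{document}
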